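# PSEUDOHYPERBOLIC SHILNIKOV, LORENZ-LIKE AND FIGURE-EIGHT ATTRACTORS IN THREE-DIMENSIONAL MAPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all triples of multipliers that a hyperbolic fixed point can have when the maximal attractor in an absorbing ball of a three-dimensional diffeomorphism is pseudohyperbolic. Each such triple occurs in an attractor which is $C^1$-robustly mixing, is hyperchaotic, and is the closure of the unstable manifold of the point. For small Jacobians the examples are polynomial Hénon-like maps. In particular, the Shilnikov and figure-eight scenarios can both end in a true strange attractor.

## 1. Homoclinic attractors and their scenarios.

In 1986 Shilnikov proposed to describe a transition to chaos by following the stationary regime from which it starts [Shilnikov, 1986]. For three-dimensional maps this idea was developed in [Gonchenko *et al.*, 2012, 2014]. A stable fixed point $O$ lies in an absorbing domain, which at the outset is a ball. As a parameter grows, $O$ loses stability and later acquires a transverse homoclinic orbit, while the absorbing domain persists. The attractor is named after the multipliers $\lambda_1,\lambda_2,\lambda_3$ of $O$, ordered by decreasing modulus. An Andronov–Hopf bifurcation leads to a *discrete Shilnikov attractor*, with $\lambda_{1,2}$ complex and outside the unit circle. A period doubling gives $\lambda_1<-1$ and leads to a *Lorenz-like* attractor if $0<\lambda_2<1$, or to a *figure-eight* attractor if $-1<\lambda_2<0$.

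The main question about these attractors is whether they are truly chaotic, or are quasiattractors, near which stable periodic orbits can be born [Afraimovich & Shilnikov, 1983]. Stable orbits are excluded by pseudohyperbolicity [Turaev & Shilnikov, 1998, 2008]. In [Gonchenko *et al.*, 2014], Lorenz-like and figure-eight attractors were proposed as candidates for this property, under the necessary condition $|\lambda_1\lambda_2|>1$. Shilnikov attractors were treated as quasiattractors. Gonchenko & Gonchenko [2016] then gave a list of five types of pseudohyperbolic attractors with one fixed point. On partly heuristic grounds, the list excludes all points with a two-dimensional unstable manifold.

The existence proofs known to us for Hénon-like maps reduce an iterate of the map to a flow with a Lorenz-type attractor. This applies near the multipliers $(-1,-1,1)$ [Gonchenko *et al.*, 2005, 2013; Capiński *et al.*, 2018] and $(-1,i,-i)$ [Karatetskaia *et al.*, 2024], so the Jacobian is close to $\pm1$. Away from these points pseudohyperbolicity has been tested numerically [Kuptsov & Kuznetsov, 2018; Gonchenko *et al.*, 2021b]. The evidence is also numerical for figure-eight attractors, for non-orientable homoclinic attractors [Gonchenko *et al.*, 2021a], and for hyperchaos in Shilnikov attractors [Shykhmamedov *et al.*, 2020].

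We show that the obvious restrictions on the multipliers are the only ones (Section 2). Thus figure-eight and Shilnikov attractors can be pseudohyperbolic, in both the orientable and the non-orientable case, and the list of five types is incomplete. Moreover, the whole maximal attractor in the ball can be mixing, with no unstable orbits left in "holes", and almost every orbit can have two positive Lyapunov exponents. The construction occupies Sections 3 and 4. In Section 5 we carry it over to polynomial Hénon-like maps and realize all three scenarios.

## 2. True strange attractors in a ball.

Let $T$ be a diffeomorphism of $\mathbb R^3$. An *absorbing ball* is a set $D$ homeomorphic to a closed ball, with $T(D)\subset\operatorname{int}D$. Its maximal attractor is $\Lambda=\bigcap_{n\ge0}T^n(D)$. It is *pseudohyperbolic* if there is a continuous invariant splitting $E^{ss}\oplus E^{cu}$ over $\Lambda$, with $E^{cu}\ne0$, such that $E^{ss}$ is uniformly contracted and dominated by $E^{cu}$, and volume in $E^{cu}$ is uniformly expanded.

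We call $\Lambda$ a *true homoclinic attractor* of a hyperbolic fixed point $O\in D$ if the following holds for $T$ and for every $C^1$-close map, with its own $\Lambda$ and $O$:

**(a)** $\Lambda$ is pseudohyperbolic, with $\dim E^{cu}=2$;

**(b)** $T|_\Lambda$ is topologically mixing;

**(c)** $O$ has a transverse homoclinic orbit, and $\Lambda=\overline{W^u(O)}$;

**(d)** Lebesgue almost every $q\in D$ has two positive Lyapunov exponents: $\liminf\frac1n\ln\|DT^n(q)v\|\ge\ln2$ for all nonzero $v$ in some plane.

**Theorem 1.** *Let $\lambda_1,\lambda_2,\lambda_3$ be the eigenvalues of a real invertible matrix, ordered by decreasing modulus, none on the unit circle. Consider the conditions*
$$|\lambda_3|<\min(1,|\lambda_2|),\qquad|\lambda_1\lambda_2|>1,\tag{1}$$
$$(1-\lambda_1)(1-\lambda_2)>0.\tag{2}$$

*(i) If the maximal attractor in an absorbing ball is pseudohyperbolic and contains a fixed point with these multipliers, then (1) holds. If this is its only fixed point, then (2) holds too.*

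*(ii) If (1) holds, then some $C^\infty$-diffeomorphism of $\mathbb R^3$ has an absorbing ball whose maximal attractor is a true homoclinic attractor of a fixed point with these multipliers. If (2) holds too, this can be the only fixed point in the ball.*

*Proof of (i).* Every neighborhood of $\Lambda$ contains an absorbing ball $T^n(D)$. Its volume cannot be expanded, so $\dim E^{cu}\ne3$.

Suppose $\dim E^{cu}=1$. This line field extends continuously to some ball $T^n(D)$, so it is orientable. As $\Lambda$ is connected, $T^2$ preserves the orientation. Then every fixed point of $T^2$ in $D$ is hyperbolic and has index $-1$. This is impossible, since by the Lefschetz formula the indices sum to $1$.

Hence $\dim E^{cu}=2$, which gives (1). A unique fixed point has index $\operatorname{sign}\prod(1-\lambda_j)=1$, which gives (2). ∎

To prove (ii) we construct an area-expanding, non-injective local diffeomorphism of a rectangle into itself, and separate its sheets by a third coordinate. Robust attractors of non-invertible maps were studied by Bamón *et al.* [2005], who used area expansion in the plane, and by Volk [2011]. Robustly transitive examples with a splitting $E^{ss}\oplus E^{cu}$ are due to Bonatti & Viana [2000] and Potrie [2011]. These start from an Anosov map, or from a hyperbolic attractor times a circle, and their domains are not balls. We use two known ideas, with proofs in the form needed here: the counting of itineraries of Alves *et al.* [2000], and the blender of Bonatti & Díaz [1996].

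## 3. Area-expanding maps of a rectangle.

Assume (1), and put
$$A=\lambda_1+\lambda_2,\qquad C=-\lambda_1\lambda_2,\qquad\sigma=|C|>1,\qquad\omega=\operatorname{sign}(\lambda_1\lambda_2).$$
Condition (2) means $A+C<1$. On the plane of points $p=(t,w)$, the map
$$L(t,w)=(At+2\sigma w,\;-\omega t/2)$$
has eigenvalues $\lambda_1,\lambda_2$. Fix $|\lambda_3|<\theta<\theta'<\min(1,|\lambda_2|)$ and a Euclidean norm with $\|Lp\|\ge\theta'\|p\|$ and $\|(1,0)\|=1$.

Write $L^j(1,0)=(a_j,-\omega a_{j-1}/2)$. The sequence $a_j$ is unbounded, since $(1,0)$ and its image span the plane and $|\det L|>1$. Let $k$ be the first index with $|a_k|>2$. Put $\kappa=1/100$ and fix $\varepsilon\in(0,\kappa)$ such that
$$1+2\varepsilon<\min(|a_k|/2,\,|\lambda_1|),\qquad\text{and}\quad(A+C)(1+\varepsilon)<1\ \text{ if (2) holds}.\tag{3}$$

### 3.1. Ribbons

A *ribbon* is a $C^1$-map $\Phi(u,w)=\Gamma(u)+w\nu(u)$ into the plane, with $u$ in an interval and $|w|\le1$, such that the first component of $\nu$ is positive and $\omega\det D\Phi>0$. The segments $\Phi(u,[-1,1])$ are its *rungs*. A ribbon may overlap itself. The following is an elementary instance of the flexibility of open differential conditions [Gromov, 1986].

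**Lemma 1.** *Let the last rung of one ribbon and the first rung of another lie in a connected open set $\Omega$. After a shift of parameter, these ribbons are the beginning and the end of a ribbon whose remaining rungs lie in $\Omega$.*

*Proof.* Write $\nu=l\cdot(1,m)$ with $l>0$. The condition on the determinant becomes
$$\omega(m\Gamma_1'-\Gamma_2')>l\,|m'|.\tag{4}$$
It does not involve $l'$, and it survives any decrease of $l$. Prolong both ribbons slightly, keeping the new rungs in $\Omega$.

By (4), $\Gamma'$ avoids the ray $\{(0,\omega r):r\ge0\}$. We join the two central curves by a $C^1$-curve in $\Omega$ with the same property. Take a polygonal line with the required end directions, whose other edges are non-vertical and not all parallel. At each vertex insert a small circular arc which turns the tangent without passing through the forbidden direction. Compensate the small displacement of the endpoint by changing the lengths of two non-parallel edges. Parametrize the curve so that the velocities match at its ends.

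At each point of this curve, the values of $m$ which make the left side of (4) positive form a nonempty open interval. A partition of unity therefore extends $m$ along the curve. Finally, decrease $l$ on the two prolongations to a small constant, and keep it constant between them. Then (4) holds and the new rungs lie in $\Omega$. ∎

Put $b=2|A|+5\sigma$ and
$$Q=[-b-3,b+3]\times[-1,1],\qquad V=(-b,b)\times(-\tfrac34,\tfrac34),\qquad X=\{1\le|t|\le2,\ |w|\ge\tfrac34\}.$$
Let $\Pi=\{t<1\}$ if (2) holds, and $\Pi=\mathbb R^2$ otherwise. We build a ribbon $\Phi$ for $u\ge0$ in three stages.

*First stage.* For $0\le u\le1+\varepsilon$ let
$$\Phi(u,w)=\big((A+C)u+a(u)(w+\omega u/2),\;-\omega u/2\big),\tag{5}$$
where $a=2\sigma$ for $u\le1+\varepsilon/2$, after which $a$ decreases smoothly to a small positive value. The determinant is $\omega a/2$, and $\Phi=L$ for $u\le1+\varepsilon/2$. All rungs lie in $V$. By (3), the last one lies in $\Pi$.

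*Second stage.* Attach, one after another, the *long* ribbons
$$(u+\kappa w,\;d+\omega\kappa w),\qquad-b-2\le u\le\tfrac34,\qquad d\in\kappa\mathbb Z\cap[-\tfrac78,\tfrac78].$$
Here and below each piece is written in its own parameter $u$. The joins, including the join to the third stage, are made by Lemma 1 in $(\Pi\cap\operatorname{int}Q)\setminus X$.

*Third stage.* Repeat periodically the *upright* ribbon and the *short* ribbon,
$$(w-3,\;-\omega u),\quad|u|\le\tfrac12,\qquad\qquad(u+\kappa w,\;\omega\kappa w),\quad|u|\le\tfrac34,$$
using two fixed joins in $V\cap\Pi$.

Extend $\Phi$ to $u<0$ by $\Phi(-u,-w)=-\Phi(u,w)$.

### 3.2. Slow and fast strips

Take a large $N$ and put $K=N^{3/2}$. Choose a continuous even speed $v(u)\in[1,K]$ as follows. On $[0,1]$ it equals $1$, and on $[1,1+\varepsilon/2]$ it grows to $K$. On the middle part $|u|\le\frac14$ of each upright ribbon it is at least $N$, and it equals $N$ for $|u|\le\frac18$. Everywhere else it equals $K$. Define
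$$g(t,w)=\Phi(h(t),w),\qquad h'=v(h),\quad h(0)=0.$$

A *strip* is a set $I\times[-1,1]\subset Q$, where $I$ is an interval. Long, short and upright strips are those corresponding to the ribbons of these names, on either side of the origin. The *slow* strips correspond to the middle parts of the upright ribbons. The *central* strip is $|h(t)|\le1+\varepsilon/2$.

The map $\Phi$ is an immersion, is injective on each rung, and is eventually periodic. By compactness there is $u_0>0$ such that $\Phi$ is bi-Lipschitz over every $u$-interval of length $u_0$, with a uniform constant. Cut the complement of the central and slow strips into *fast* strips, corresponding to a fixed, eventually periodic subdivision into $u$-intervals of length at most $u_0$.

**Lemma 2.** *There are constants $c,M>1$ such that the following holds for all large $N$, with $\rho=1/(cK)$.*

*(G1) $g(Q)\subset\operatorname{int}Q$, and $g=L$ for $|t|\le1$. Under (2), the origin is the only fixed point of $g$.*

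*(G2) The long strips lie in $1\le|t|\le1+\varepsilon$. The parts $|t|\le1$ and $|t|\ge2$ of $Q$ are mapped into $V$. The closure of the complement of the long strips is mapped outside $X$.*

*(G3) There are at most $cN$ slow strips and at most $cN$ fast strips. On the central, slow and fast strips, $|\det Dg|$ is at least $\sigma$, $N$ and $K/c$, respectively. Every strip of width $c/N$ in $|t|\ge1+\varepsilon$ contains a slow strip and a short strip.*

*(G4) $\|g(p)-g(p')\|\ge2\|p-p'\|/M$ if $p,p'$ lie in one strip of any of the kinds named, or in one ball of radius $\rho$. Both coordinates vary by less than $1/(8K)$ in such a ball.*

*Proof.* The first two stages end at $t\le1+\varepsilon/2+O(1/K)$. Each period of the third stage has $t$-width between $1/(4N)$ and $O(1/N)$. Also, $|\det D\Phi|$ is bounded below independently of $N$. Together with the choice of the joins, this gives (G2), (G3) and the first part of (G1).

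Assume (2). For $|t|\le1$ only the origin is fixed. By symmetry it remains to consider $t\ge1$. A fixed point with $h(t)\le1+\varepsilon$ would satisfy $t=(A+C)h(t)<1$, by (5) and (3). If $h(t)\ge1+\varepsilon$, the image lies in $\Pi$. So there are no other fixed points.

Property (G4) follows from the bi-Lipschitz property of $\Phi$, the explicit formulas, and $1\le h'\le K$, once $c$ is large. ∎

## 4. From planar maps to three-dimensional attractors.

Let $D=Q\times[-1,1]$, with points $q=(p,s)$ and projection $\pi(q)=p$. Let $\mathcal U_\delta$ be the set of $C^1$-embeddings $T=(F,H):D\to\operatorname{int}D$ such that
$$\|F-g\circ\pi\|_{C^1}<\delta,\qquad\|H_p\|<\delta,\qquad|H_s|<\theta,\qquad|H_s|<\delta\ \text{ for }|t|\ge\tfrac12.\tag{6}$$
This set is $C^1$-open.

**Proposition.** *If $N$ is large and then $\delta$ is small, every $T\in\mathcal U_\delta$ has a hyperbolic fixed point $O$ for which (a)–(d) hold. Under (2), it has no other fixed points.*

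We prove this in Sections 4.1–4.3. The constants in $O(\delta)$ may depend on $N$, but not on $T$.

### 4.1. Pseudohyperbolicity

The map $(p,s)\mapsto\big((\mathrm{Id}-L)^{-1}(F(p,s)-Lp),\,H(p,s)\big)$ is a contraction of $D\cap\{|t|\le1\}$ into itself. So $T$ has exactly one fixed point $O$ there, and its projection is $O(\delta)$-close to the origin. Over $|t|\le1$ we have
$$DT=\operatorname{diag}(L,H_s)+O(\delta),\tag{7}$$
hence $O$ is hyperbolic. Under (2) there are no other fixed points, by (G1) and compactness.

Let $m(p)$ be the minimal stretching factor of $Dg(p)$. It is at least $\theta'$ for $|t|\le\frac12$, and at least $2/M$ everywhere. By (6), $m-|H_s|$ has a positive lower bound independent of $\delta$. The image of a tangent vector satisfies
$$|d\bar s|\le\delta\|dp\|+|H_s||ds|,\qquad\|d\bar p\|\ge m\|dp\|-O(\delta)(\|dp\|+|ds|).$$
Hence the cone $\mathcal C^{cu}=\{|ds|\le\|dp\|\}$ is strictly forward invariant, and the cone $\mathcal C^{ss}=\{\|dp\|\le\sqrt\delta\,|ds|\}$ is strictly backward invariant.

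By the standard cone criterion, $\Lambda$ has a dominated splitting with $E^{ss}\subset\mathcal C^{ss}$ and $E^{cu}\subset\mathcal C^{cu}$. On $\mathcal C^{ss}$, the component $|ds|$ is multiplied by at most $\theta+\delta<1$. On $E^{cu}$, the projected area is multiplied by at least $\sigma-O(\delta)>1$, by (G3). This proves (a).

### 4.2. Hyperchaos and the growth of discs

A set $\Sigma\subset D$ is *flat* if it is the graph of a 1-Lipschitz function $s(p)$. A *disc* of radius $r$ centered at $q$ is a flat graph through $q$ over the open ball of radius $r$ about $\pi(q)$. On a flat set, $T$ induces the planar map $g_\Sigma(p)=F(p,s(p))$. Both the supremum and the Lipschitz constant of $g_\Sigma-g$ are $O(\delta)$.

**Lemma 3.** *If a flat set lies over a strip or a ball as in (G4), its image is flat. If $\Sigma$ is a disc of radius $r\le\rho$ centered at $q$, then $T\Sigma$ contains a disc of radius $r/M$ centered at $Tq$. If also $q$ and $Tq$ lie over slow strips, then $T^2\Sigma$ contains a disc of radius $Nr/M$ centered at $T^2q$.*

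*Proof.* Take two points of the set. If both have $|t|\le\frac12$, then
$$|\Delta\bar s|\le(\theta+\delta)\|\Delta p\|\le(\theta'-O(\delta))\|\Delta p\|\le\|\Delta\bar p\|.$$
Otherwise, join them by a path which first changes $s$ at an endpoint with $|t|\ge\frac12$, and then changes $p$. This gives $|\Delta\bar s|\le2\delta\|\Delta p\|\le\|\Delta\bar p\|$. So the image is flat.

By (G4), $g_\Sigma$ multiplies distances by at least $1/M$. By invariance of domain, the image of a ball of radius $r$ covers the ball of radius $r/M$ about the image of its center.

An upright strip extends by $1/(4K)$ on both sides of its slow strip. On it,
$$g(t,w)=(w\mp3,\;-\omega h(t)+\text{const}),\qquad h'\ge N.$$
In the last case of the lemma, (G4) therefore shows that both $\Sigma$ and $T\Sigma$ lie over upright strips. At each of the two steps,
$$|\Delta\bar t|\ge|\Delta w|-O(\delta)\|\Delta p\|,\qquad|\Delta\bar w|\ge N|\Delta t|-O(\delta)\|\Delta p\|.$$
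Together the two steps multiply distances by at least $N/M$, if $M$ is taken large enough to absorb the equivalence of norms. ∎

Code orbits by the central, slow and fast strips, assigning each common boundary to one of its two strips. Cut every maximal run of slow symbols into consecutive disjoint *pairs*, starting from its beginning. Let $P_n$ be the number of pairs among the first $n$ symbols.

**Lemma 4.** *There is $\eta>0$, independent of $N$ and $\delta$, such that almost every point of every disc satisfies $P_n>\eta n$ for all large $n$.*

*Proof.* Let $n_s$ and $n_f$ be the numbers of slow and fast symbols among the first $n$. A slow strip is mapped into $|t|\ge2-O(\delta)$, so a slow symbol is never followed by the central one. Each run of slow symbols, except possibly the last, is thus followed by a fast symbol. Hence
$$n_s-n_f\le2P_n+1.$$

By Lemma 3, the points of a disc with a given itinerary of length $n$ have flat images up to time $n$. So the induced planar map is injective on this set. By the area formula, the projected area of the set is at most $\operatorname{area}Q$ divided by the product of the Jacobian bounds in (G3), each reduced by $O(\delta)$.

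Fix $\beta,\zeta\in(0,1)$, independent of $N$, with $1/\sigma+c\zeta<\beta^2$. Summing over all itineraries, we get
$$\int\zeta^{2P_n+1}dp\le\int\zeta^{n_s-n_f}dp\le\operatorname{area}Q\cdot\Big(\frac1\sigma+c\zeta+\frac{c^2}{\zeta\sqrt N}+O(\delta)\Big)^n\le\operatorname{area}Q\cdot\beta^{2n}$$
for large $N$ and small $\delta$. So the set where $\zeta^{2P_n}\ge\beta^n$ has area $O(\beta^n)$. The Borel–Cantelli lemma gives the claim with $\eta=\ln\beta/(2\ln\zeta)$. ∎

From now on we also require $N^{\eta/4}\ge2M$.

The estimates of Lemma 3 hold equally for vectors in $\mathcal C^{cu}$. In $n$ steps, $\|dp\|$ is therefore multiplied by at least $M^{-n}N^{P_n}$, which exceeds $2^n$ when $P_n>\eta n$. Lemma 4 on the planes $s=\text{const}$, together with Fubini's theorem, proves (d).

Put $R=[-\frac12,\frac12]\times[-\frac\kappa6,\frac\kappa6]$. A *$u$-curve* is a graph $(w,s)=\gamma(t)$ over an interval, with both components 1-Lipschitz. Call it *complete* if the interval contains $[-1-\varepsilon,1+\varepsilon]$.

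**Lemma 5.** *Some iterate of any disc contains a flat graph over $R$, and a further iterate contains a complete $u$-curve.*

*Proof.* Take a point satisfying Lemma 4 and a subdisc of radius $r_0\le\rho$ about it. Divide its itinerary into blocks, each a pair or a single remaining symbol. Put
$$r_n=r_0M^{-n}N^{P_n/4},$$
so that $r_n\to\infty$. By Lemma 3, the image at the end of each block contains a disc of radius $r_n$, up to the first block after which $r_n>\rho$. That block is a pair. There Lemma 3 gives a radius of at least
$$N^{3/4}r_n>N^{-3/4}/c,$$
and the center has $2-O(\delta)\le|t|\le4+O(\delta)$.

The projection of this disc contains a square with side of order $N^{-3/4}$, much larger than $c/N$. By (G3), the square crosses a whole slow strip. The $g$-image of their intersection is $I\times[-\frac14,\frac14]$, where $I\subset\pm[2,4]$ has length of order $N^{-3/4}$. The middle third of $I$ contains the base $I'$ of a short strip, and $g(I'\times[-\frac15,\frac15])$ contains $R$ in its interior.

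These inclusions have margins independent of $\delta$. By a degree argument they persist for the induced maps. The images are flat by Lemma 3, which proves the first claim.

In the graph over $R$, take the curve over the segment $w=0$, $|t|\le(1+2\varepsilon)/|a_k|$. By (3) and the choice of $k$, its iterates before time $k$ lie over $|t|<1$. After $k$ steps, the increments of $t$ and $w$ along it are $(a_k+O(\delta))\Delta t$ and $(-\omega a_{k-1}/2+O(\delta))\Delta t$. The increment of $s$ is at most $|\Delta t|$. So its $k$-th image is a complete $u$-curve. ∎

### 4.3. Mixing and homoclinic orbits

**Lemma 6.** *If $S\subset D$ contains a complete $u$-curve or a disc, then $\operatorname{dist}(q,T^nS)\to0$ for every $q\in\Lambda$.*

*Proof.* By Lemma 5 we may assume that $S$ is a complete $u$-curve. Let $Z$ be the set of points $q$ with $\operatorname{dist}(q,T^nS)\to0$. It is closed, and $T(Z)\subset Z$. Let $W$ be the set of $q\in\Lambda$ such that $T^{-j}q$ lies over a long strip for every $j\ge1$.

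*Step 1: $W\subset Z$.* On a long strip,
$$g(t,w)=(Kt+\kappa w,\;\omega\kappa w)+\text{const}.$$
So a $u$-curve crossing this strip is mapped to a $u$-curve with slopes at most $\kappa$. The new curve extends over $[-b-1,\frac12]$ if the strip is on the right, and over $[-\frac12,b+1]$ if it is on the left. It thus crosses all long strips on the opposite side. These are the only long strips which the image of the given strip can meet.

Measure the gap between a point and a $u$-curve at equal $t$, in the maximum norm of $(w,s)$. When the point passes from one long strip to another, its gap to the corresponding curve is multiplied by at most $2\kappa+O(\delta)<\frac12$. For $q\in W$, start with $T^{-n}q$ and $S$. We get $\operatorname{dist}(T^{-1}q,T^{n-1}S)=O(2^{-n})$. Hence $q\in Z$.

*Step 2: pulling back $s$-curves.* An *$s$-curve* is a $C^1$-graph $p=\psi(s)$, $|s|\le1$, tangent to $\mathcal C^{ss}$. Fix a compact neighborhood $Q_0\subset\operatorname{int}Q$ of $g(Q)\cup\overline V$. Let $p_0\in Q_0$, and let $\ell$ be an $s$-curve whose projection lies within $3\sqrt\delta$ of $g(p_0)$. The condition $T(p,s)\in\ell$ reads
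$$g(p)=\psi(H(p,s))-\big(F(p,s)-g(p)\big).$$
The right side is $O(\sqrt\delta)$-close to $g(p_0)$, and its $p$-derivative is $O(\delta)$. Apply the local inverse of $g$ and the contraction principle. For each $s$ there is a unique solution in a neighborhood of $p_0$ of fixed size, and it is $O(\sqrt\delta)$-close to $p_0$.

By the implicit function theorem and the invariance of $\mathcal C^{ss}$, these solutions form an $s$-curve $\ell'$ with $T\ell'\subset\ell$. Along $\ell'$, the map $T$ contracts $s$ by the factor $\theta+\delta$ or better.

*Step 3: every $s$-curve $\ell$ meeting $\pi^{-1}(V)$ meets $W$.* Take $(t_1,w_1)\in V\cap\pi(\ell)$. We treat $t_1\le0$; the other case is symmetric. Choose a long ribbon with $|d-w_1|\le\kappa/2$. Then $(t_1,w_1)=g(p_0)$, where $p_0$ lies in the corresponding strip, has $|w|\le\frac12$, and is at $t$-distance at least $1/(2K)$ from the sides of the strip.

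Step 2 gives an $s$-curve $\ell_1$, lying over both this strip and $V$, with $T\ell_1\subset\ell$. Repeat the argument to obtain $\ell_2,\ell_3,\dots$. The compact arcs $T^j\ell_j\subset\ell$ are nested, and their common point belongs to $W$.

*Step 4: $\Lambda\subset Z$.* Let $q\in\Lambda$ and $q_j=T^{-j}q$.

Suppose first that $\pi(q_j)\in V$ for infinitely many $j$. By Step 2, pull the straight $s$-curve through $q$ back to $s$-curves through the points $q_j$. For infinitely many $j$ the curve contains a point of $Z$, by Steps 3 and 1. The $j$-th image of that point is within $2(\theta+\delta)^j$ of $q$. Hence $q\in Z$.

Suppose now that $\pi(q_j)\notin V$ for all large $j$. By compactness, the inclusions in (G2) hold for $F$ as well as for $g$. The first of them gives $1<|t(q_j)|<2$ for all large $j$, and so $\pi(q_j)\in X$. The second then shows that $q_{j+1}$ lies over a long strip. Thus some $q_j$ belongs to $W$, and again $q\in Z$. ∎

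We now prove (b). Each $T^n(D)$ has interior points, so it contains a disc. By Lemma 5 it contains a flat graph over $R$. The Arzelà–Ascoli theorem then gives a disc $\Sigma\subset\Lambda$.

Let $U_1,U_2$ be open sets meeting $\Lambda$. By Lemma 6, there are $j$ and a subdisc $\Sigma_1\subset\Sigma$ with $T^j\Sigma_1\subset U_1$. By the same lemma, $T^n\Sigma_1$ meets $U_2$ for all large $n$. Since $\Sigma_1\subset\Lambda$, this is topological mixing.

For (c), note that by (7) the Hadamard–Perron theorem applies over $|t|\le1$, with cones whose apertures tend to zero with $\delta$. There are two cases.

If $|\lambda_2|>1$, then $W^s(O)$ contains an $s$-curve through $O$, and $W^u(O)$ contains a disc not passing through $O$. By Lemma 6, $W^u(O)$ is dense in $\Lambda$. By Lemma 5, an iterate of this disc contains a flat graph over $R$. The graph meets the $s$-curve, by the intermediate value theorem, at a point other than $O$. The intersection is transverse, since $W^u(O)$ is tangent to $\mathcal C^{cu}$.

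If $|\lambda_2|<1$, the eigenlines of $L$ have slopes of absolute value $1/(2|\lambda_1|)<\frac12$ and $1/(2|\lambda_2|)>\frac12$. The local unstable manifold follows the first line across $|t|\le1$. By (3), its image contains a complete $u$-curve. So $W^u(O)$ is dense in $\Lambda$.

This curve crosses the long strip with $d=0$. The image of the crossing contains a smooth curve over $|t|\le\frac12$, with $|w|\le2\kappa$ and slopes at most $\kappa$. On the other hand, $W^s(O)$ contains a surface $C^1$-close to the product of the segment $|w|\le\frac1{10}$ of the second eigenline with $\{|s|\le1\}$. The curve crosses this surface transversely. The point of intersection is not $O$, because its preimage lies over a long strip. The Proposition is proved. ∎

### 4.4. Prescribing the multipliers

*Proof of Theorem 1(ii).* The map $g$ is a local diffeomorphism and is injective on each segment $t=\text{const}$. By compactness there is $d_0>0$ such that distinct points of $Q$ with the same image have $|t-t'|\ge d_0$.

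Take a smooth function $\varphi:\mathbb R\to[0,1]$, supported in $|t|<\frac12$, with $\varphi(0)=1$. For $0<\xi\ll\alpha\ll\delta$, put $F=g\circ\pi$ and
$$H=\alpha t+\lambda_3\xi\,\big[\varphi(t)\tanh(s/\xi)+(1-\varphi(t))s\big].$$
Then
$$H_s=\lambda_3\big[\varphi\cosh^{-2}(s/\xi)+\xi(1-\varphi)\big]\ne0,\qquad\|H_p\|=O(\alpha+\xi),$$
and (6) holds. The map $(F,H)$ is injective: $H$ is monotone in $s$, and different sheets of $g$ are separated by at least $\alpha d_0-2\xi>0$. So it belongs to $\mathcal U_\delta$. The origin is fixed and has multipliers $\lambda_1,\lambda_2,\lambda_3$.

Approximate this map within $\mathcal U_\delta$ by a smooth one with the same 1-jet at the origin. A smooth embedding of a box extends to a diffeomorphism of $\mathbb R^3$ [Palais, 1960]. Since $\mathcal U_\delta$ is open, the Proposition completes the proof. ∎

## 5. Shilnikov, Lorenz-like and figure-eight attractors in Hénon-like maps.

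### 5.1. Polynomial maps with small Jacobian

We turn to the class of maps considered in [Gonchenko *et al.*, 2014]:
$$\bar x=y,\qquad\bar y=z,\qquad\bar z=Bx+f(y,z).\tag{8}$$

**Theorem 2.** *Let $\lambda_1,\lambda_2$ be real or complex conjugate, not on the unit circle, with $|\lambda_1\lambda_2|>1$. There are $B_0>0$ and a polynomial $\tilde f(y,z)$, without constant and linear terms, with the following property. For $0<|B|<B_0$ put $\lambda_3=B/(\lambda_1\lambda_2)$ and*
$$f=(A+\lambda_3)z+(C-A\lambda_3)y+\tilde f(y,z).$$
*Then map (8) has an absorbing box $D_0$ whose maximal attractor is a true homoclinic attractor of the origin, with multipliers $\lambda_1,\lambda_2,\lambda_3$. Under (2), there are no other fixed points in $D_0$. One may take $\tilde f=\pm y^3+(\text{terms of degree}\ge4)$, with either sign.*

*Proof.* Construct $g=(g_1,g_2)$ and $\delta$ as above, with any $\theta\in(0,\min(1,|\lambda_2|))$. The formula for $g$ makes sense on the whole plane, and $g_1$ is affine in $w$ with positive slope. Hence
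$$\Psi(t,w)=(t,\,g_1(t,w))$$
is a $C^1$-diffeomorphism of the plane. For $|w|\le1$ we have $|g_1|\le b_1<b+3$ and $|g_2|\le w_0<1$, for some constants $b_1,w_0$.

Let $\chi$ be a smooth function equal to the identity on $[-w_0,w_0]$, with $\sup|\chi|<1$. Put
$$G=\chi\circ g_2\circ\Psi^{-1},\qquad f_0(y,z)=g_1(z,G(y,z)).$$
Then $|f_0|\le b_1$ and $(z,f_0(y,z))=\Psi(z,G(y,z))$. On $\Psi(Q)$ the map $(y,z)\mapsto(z,f_0(y,z))$ equals $\Psi g\Psi^{-1}$. Near the origin, $f_0=Az+Cy$.

Use the coordinates $(t,w)=\Psi^{-1}(y,z)$ and $s=\alpha x$, with a fixed $\alpha\ll\delta$. Map (8) becomes
$$F=\Psi^{-1}\big(z,\;Bs/\alpha+f(y,z)\big),\qquad H=\alpha t.$$
It is an embedding for $B\ne0$. It belongs to $\mathcal U_\delta$ whenever $B$ is small and $f$ is $C^1$-close to $f_0$ on a large square. Properties (a)–(d) are preserved by $C^1$-changes of coordinates.

To choose $\tilde f$, add to $f_0-Az-Cy$ the term $\pm y^3$, cut off in a small neighborhood of the origin. This is a $C^1$-small change. Smooth the result away from the origin, approximate it in $C^3$ by a polynomial, and correct the 3-jet. The characteristic polynomial of (8) at the origin is then $(\lambda^2-A\lambda-C)(\lambda-\lambda_3)$.

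Finally, fix $b_2\in(b_1,b+3)$ and let
$$D_0=\{|x|\le b_2+2,\ |y|\le b_2+1,\ |z|\le b_2\}.$$
For a close enough approximation and small $B$, we have $|Bx|+|f|<b_2$ on $D_0$. So this box is absorbing. The image of a point of $D_0$ has $\bar t=z$ and $\bar w$ close to $G(y,z)$, hence $T(D_0)\subset D$. Conversely, $|z|\le b_1$ on $D$, hence $T^2(D)\subset D_0$. The two domains therefore have the same maximal attractor. ∎

### 5.2. The three scenarios

Each scenario is now obtained by increasing a single factor in front of $f$:
$$T_\mu:\qquad\bar x=y,\qquad\bar y=z,\qquad\bar z=Bx+\mu f(y,z),\qquad0\le\mu\le1.$$
We take $f$ from Theorem 2 with the following data, all of which satisfy (2).

| Attractor | $\lambda_1,\lambda_2$ | Cubic term | Bifurcation of $O$ | $\mu_1$ at $B=0$ |
|---|---|---|---|---|
| Shilnikov | $1\pm i$ | $+y^3$ | Andronov–Hopf | $1/2$ |
| Lorenz-like | $-4,\ 1/2$ | $-y^3$ | period doubling | $2/11$ |
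| figure-eight | $-4,\ -1/2$ | $-y^3$ | period doubling | $2/5$ |

**Theorem 3.** *In each case, the following holds for all sufficiently small $B\ne0$. For every $\mu\in[0,1]$, the box $D_0$ is absorbing and the origin $O$ is its only fixed point. For small $\mu$, all orbits in $D_0$ tend to $O$. The point $O$ undergoes exactly one local bifurcation, at $\mu=\mu_1$; it is supercritical and of the indicated kind. For all $\mu$ close to $1$, the maximal attractor is a true homoclinic attractor of the indicated type.*

*Proof.* The box is absorbing because $|Bx|+|f|<b_2$. For small $\mu$ and $B$ we have $|\bar z|\le\frac12\max(|x|,|y|,|z|)$ on $D_0$, so all orbits tend to $O$. The last claim follows from Theorem 2.

A nonzero fixed point $(x,x,x)$ satisfies $\mu f(x,x)/x=1-B$. By (2), the polynomial $f(x,x)/x$ is less than $1-B$ at $x=0$. By Theorem 2, it never equals $1-B$ for $|x|\le b_2$. So it stays below $1-B$, and there are no nonzero fixed points for any $\mu\in[0,1]$.

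For $B=0$, the multipliers of $O$ are $0$ and the roots of $\lambda^2-\mu A\lambda-\mu C$.

In the first case the roots are complex for $\mu\in(0,1]$, with $|\lambda|^2=2\mu$. They cross the unit circle at $e^{\pm i\pi/3}$, away from the strong resonances. At that moment the planar map has no quadratic terms, and its Jacobian is $1-\frac32y^2+\cdots$. The first Lyapunov coefficient has the sign of the mean of this quadratic part over an invariant ellipse of the linearization. It is therefore negative.

In the other two cases a root passes transversely through $-1$ at $\mu_1=1/(C-A)$. The second root is then $4/11$ or $-4/5$, respectively. Before $\mu_1$ both roots lie inside the unit circle. After it the polynomial is negative at $-1$ and positive at $1$, so there is no further crossing. The orbit of period two has amplitude $r$ with
$$r^2=C-A-1/\mu+o(r^2),$$
so the bifurcation is nondegenerate and supercritical.

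All these conditions on the 3-jet at $O$ persist for small $B$. ∎

In these theorems the type of an attractor is determined by the multipliers of $O$. We do not follow the bifurcations that occur away from $O$, and we give no estimate for the degree of $\tilde f$ or for $B_0$. In particular, the theorems do not decide whether the attractors observed numerically in quadratic maps and in nonholonomic models are pseudohyperbolic. Theorem 1 places no restriction on the product $\lambda_1\lambda_2\lambda_3$, but whether Theorem 2 extends to all $0<|B|<1$ remains open.
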